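\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Mordell--Weil groups in unicritical towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

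\begin{abstract}
Let $E$ be a non-isotrivial elliptic curve over $\C(t)$ which is semistable at the finite places, and let $\varphi(x)=x^d+c$, where $d\geq 2$ and $c$ is an algebraic integer. We prove that the Mordell--Weil groups of $E$ stabilize in the tower obtained by adjoining iterated preimages of $t$ under $\varphi$. A conjecture of Ulmer predicts bounded rank in every tower of rational function fields over $\C$. This was known for towers whose Galois closures have bounded genus, a condition met here only by $x^d$ and $x^2-2$.

The proof has two main ingredients: a $p$-adic maximum principle for the elliptic logarithm of a point of trace zero, and a $p$-adic lower bound for integral linear combinations of iterated preimages.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a non-isotrivial elliptic curve over $K=\C(t)$, and let $K=K_0\subset K_1\subset\cdots$ be a tower of finite extensions with union $K_\infty$. Each group $E(K_n)$ is finitely generated, and its growth with $n$ is the geometric counterpart of a problem raised by Mazur \cite{Maz72} for towers of number fields. Suppose that every $K_n$ is again a rational function field. In positive characteristic the rank can be unbounded in such a tower \cite{Ulm02}. Over $\C$ one expects that
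\begin{equation}\label{Bd}
\sup_n\,\rank E(K_n)<\infty.\tag{Bd}
\end{equation}
As is pointed out in \cite{MW26}, this would follow from a conjecture of Ulmer on rational curves on elliptic surfaces.

We prove \eqref{Bd}, under two hypotheses, for the towers obtained by iterating a polynomial with a single finite critical point. Thus we take
\[
\varphi(x)=x^d+c,\qquad K_n=\C(u_n),\qquad u_0=t,\quad \varphi(u_n)=u_{n-1},
\]
with $d\geq 2$ and $c\in\C$. The first hypothesis is that
\begin{equation}\label{int}
\textrm{for each prime $p\mid d$ there is an isomorphism $\iota_p:\C\to\C_p$ with $|\iota_p(c)|\leq 1$.}\tag{int}
\end{equation}
This holds if $c$ is an algebraic integer, and in particular whenever $\varphi$ is postcritically finite. It also holds if $c$ is rational with denominator prime to $d$, or if $c$ is transcendental. The second hypothesis is that
\begin{equation}\label{ss}
\textrm{$E$ has good or multiplicative reduction at every $t\in\C$.}\tag{ss}
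\end{equation}
There is no condition at $t=\infty$, and none on the coefficients of $E$.

\begin{thmintro}\label{thm:A}
Let $E/\C(t)$ be a non-isotrivial elliptic curve satisfying \eqref{ss}, and let $\varphi=x^d+c$ satisfy \eqref{int}. Then $E(K_\infty)$ is finitely generated. In particular, \eqref{Bd} holds.
\end{thmintro}

When $c=0$ the tower is a Kummer tower. For such towers, bounded rank was proved for special classes of curves by Shioda \cite{Shi86}, Stiller \cite{Sti87}, Fastenberg \cite{Fas97} and Berger \cite{Ber12}, and very recently for all non-isotrivial $E$ in \cite{MW26}. That paper treats abelian extensions, and deduces in its Proposition~6.2 that the groups $E(K_n)$ stabilize in any rational tower whose Galois closures over $K$ have bounded genus. In a different direction, Ulmer \cite{Ulm17} showed that a very general elliptic curve of height at least $3$ has no nonzero point over any rational extension of $K$. This says nothing about a given curve over $\overline{\Q}(t)$.

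For $c\neq 0$, the $n$-th iterate $\varphi^n$ with $n\geq 2$ is branched over $\infty$ and over the two distinct points $c$ and $\varphi(c)$. The Riemann--Hurwitz formula then shows that the Galois closures of the $K_n$ have unbounded genus, unless $\varphi=x^2-2$. So, with these two exceptions, the towers in Theorem~\ref{thm:A} lie outside the range of \cite[Prop.~6.2]{MW26}.

\subsection{The method}

We argue $p$-adically at a prime $p\mid d$. If the rank increases at a high level of the tower, then we find a polynomial substitution $t=\Phi(u)$ of large degree and a point $Q\in E(\C_p(u))$ of infinite order such that
\[
\sum_{\zeta^p=1}Q(\zeta u)=0.
\]

\subsubsection*{Elliptic logarithms}
The automorphisms $u\mapsto\zeta u$ are congruent to the identity. As a result, $pQ$ lies in the formal group of $E$ outside some fixed small discs around the bad fibres. The function
\[
F_Q=(\log_\omega Q)^{12}\,\Delta(\omega)
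\]
does not depend on the choice of invariant differential $\omega$, and it is analytic on the complement of these discs. By the maximum principle it cannot grow, on average, as one moves outward across annuli surrounding the bad fibres. The discriminant does grow there, at a rate at least $\deg\Phi$. So $\log_\omega Q$ has to decay at a rate at least $\frac{1}{12}\deg\Phi$.

\subsubsection*{Rational residues}
Near a multiplicative fibre, Tate's uniformization shows that the derivative of $\log_\omega Q$ is meromorphic, with simple poles whose residues are \emph{rational numbers}. The rate of decay is, up to a negligible error, the excess of its poles over its zeros. With residues in $\C_p$, this excess could be a large fraction of $\deg\Phi$. We show that rationality forces it to be at most $(\frac{1}{24}+o(1))\deg\Phi$. This comes down to a lower bound for integral combinations of the roots of $\psi(x)=t$, where $\psi$ is a fixed segment of the tower and $t$ is generic. We prove that bound by moving $t$ to infinity, where the ratios of the roots become roots of unity.

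\subsection{Application to curves of higher genus}

Theorem~\ref{thm:A} gives a version of the Mordell conjecture over the infinite extension $K_\infty$.

\begin{thmintro}\label{thm:B}
Let $E$ and $\varphi$ be as in Theorem~\ref{thm:A}. Let $X/K$ be a smooth, projective, geometrically connected curve of genus at least $2$ with a non-constant $K$-morphism $\pi:X\to E$. Then $X(K_\infty)$ is finite.
\end{thmintro}

\begin{proof}
Choose $n_0$ with $E(K_\infty)=E(K_{n_0})$. Every point of $X(K_\infty)$ then has degree at most $\deg\pi$ over $K_{n_0}$. The place $t=\infty$ is totally ramified in the tower, and $\C(\!(1/t)\!)$ has exactly one extension of each degree, so $K_\infty/K$ has at most one subextension of each finite degree. Hence $X(K_\infty)=X(K_{n_1})$ for some $n_1$. The curve $X$ is not isotrivial, because $E$ is a factor of its Jacobian. So $X(K_{n_1})$ is finite by the theorem of Manin and Grauert \cite{Man63,Gra65}.
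\end{proof}

For a concrete instance of Theorem~\ref{thm:A}, let $g\in\C[t]$ be any non-constant polynomial. The curves $y^2=x(x-1)(x-g(t))$ and $y^2=x^3+x+g(t)$ are non-isotrivial and satisfy \eqref{ss}. Thus, for $\varphi=x^2+1$, $x^2-1$ or $x^6+i$, say, the ranks over $\C(u)$ of
\[
y^2=x(x-1)\bigl(x-g(\varphi^n(u))\bigr)\qquad\textrm{and}\qquad y^2=x^3+x+g(\varphi^n(u))
\]
are bounded independently of $n$.

\subsection{Related work and remaining cases}

When the constant field is a number field, ranks in towers have been bounded by Silverman \cite{Sil00} and Ellenberg \cite{Ell06} using the action of its Galois group. For towers that are not rational the rank may be unbounded even over $\C$: an example formed by Galois covers of $2$-power degree with fixed branch locus is given in \cite{MW26}.

Several of our tools are classical. The study of sections through their elliptic logarithms goes back to Manin \cite{Man63}. The passage from points of trace zero in a ramified $p$-extension to the formal group is familiar from Iwasawa theory \cite{Maz72}. The proof of Lemma~\ref{lem:cover} uses Dwork's transfer principle (see \cite{DGS94}).

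We do not prove \eqref{Bd} in general. Hypothesis \eqref{ss} is used to obtain rational residues, and we have no substitute for them at an additive fibre. Hypothesis \eqref{int} is used to make $\varphi$ contract $p$-adic discs. We also give no explicit bound for the level at which the groups $E(K_n)$ stabilize.

\subsection{Plan of the paper}

Sect.~\ref{sec:dyn} describes the $p$-adic distribution of iterated preimages. Sect.~\ref{sec:log} constructs the function $F_Q$ and examines it near the bad fibres. Sect.~\ref{sec:interlude} proves the basic estimate in the case $c=0$ and explains what is needed in general. The bound for the excess of poles is proved in Sect.~\ref{sec:res}, and Theorem~\ref{thm:A} is deduced in Sect.~\ref{sec:main}.

\section{Iterated preimages}\label{sec:dyn}

Until the end of Sect.~\ref{sec:res} we work over $\C_p$, with $|p|=p^{-1}$, and we put $\varpi=p^{-1/(p-1)}$. We fix integers $e,d$ with $p\mid e\mid d$ and an element $c\in\C_p$ with $|c|\leq 1$. Set
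\[
\varphi=x^d+c,\qquad k=101,\qquad \psi=\varphi^{k-1}\circ(x^e+c),\qquad \Phi_n=\varphi^n\circ\psi.
\]
The polynomials $\psi$ and $\Phi_n$ are monic, have integral coefficients, and are invariant under $x\mapsto\zeta x$ for $\zeta\in\mu_p$. We denote their degrees by $N$ and $N_n=Nd^n$.

\subsection{Analytic conventions}

We use Berkovich spaces, for which we refer to \cite{Ber90}, and the function theory on $\PP^1$ in \cite[Ch.~2]{FvdP04}. We write $D(a,r)$ and $D^-(a,r)$ for closed and open discs, and $|\cdot|_{a,r}$ for the absolute value at the Gauss point of $D(a,r)$. The preimage of a disc under a non-constant polynomial is a finite disjoint union of discs, each mapping onto it by a finite morphism. The norm along a finite morphism is denoted by $\Nm$.

If $H$ is a nonzero meromorphic function on a closed disc $D$, then $\nu(H,D)$ is its number of zeros minus its number of poles, counted with multiplicity. We extend $\nu$ additively to disjoint unions of discs. It is preserved by $\Nm$, and Jensen's formula reads
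\begin{equation}\label{eq:jensen}
\log|H|_{a,r}-\log|H|_{a,r'}=\int_{r'}^{r}\nu\bigl(H,D(a,s)\bigr)\,\frac{ds}{s}\qquad(0<r'<r).
\end{equation}

The chordal distance on $\PP^1$ is
\[
[x,y]=\frac{|x-y|}{\max(1,|x|)\max(1,|y|)},\qquad [x,\infty]=\frac{1}{\max(1,|x|)}.
\]
A \emph{small ball} is a closed chordal ball of radius less than $1$.

\subsection{Contraction}

\begin{lemma}\label{lem:contract}
The following hold over every complete extension of $\C_p$.
\begin{itemize}
\item[(i)] If $f=x^m+c$ with $p\mid m$, then $[f(x),f(y)]\leq\max([x,y]^p,\,p^{-1}[x,y])$. The right-hand side is $p^{-1}[x,y]$ when $[x,y]\leq\varpi$.
\item[(ii)] For each $R<1$ there is a sequence $\varepsilon_s\to 0$ such that $[x,y]\leq R$ implies $[\varphi^s(x),\varphi^s(y)]\leq\varepsilon_s$.
\item[(iii)] Let $\Lambda\geq 1$, $R<1$ and $\delta>0$. For $n$ large, every $u$ with $|\Phi_n(u)|\leq\Lambda$ satisfies
\[
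|u|\leq\Lambda^{1/N_n},\qquad \Phi_n\bigl(D(u,R)\bigr)\subset D\bigl(\Phi_n(u),\delta\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For the map $x\mapsto x^p$, the inequality in (i) follows from the binomial theorem if $|x|,|y|\leq 1$, and then by inversion if $|x|,|y|\geq 1$. In the remaining case $[x,y]=1$ and it is trivial. The map $x\mapsto x^{m/p}+c$ does not increase chordal distances, so (i) follows. Iterating (i) gives (ii). For (iii), we have $|\Phi_n(u)|=|u|^{N_n}$ if $|u|>1$, and $|\Phi_n(u)|\leq 1$ otherwise. This gives the bound on $|u|$, and shows that $|\Phi_n|\leq\Lambda$ on $D(u,R)$. Now use (ii) and the inequality $|x-y|\leq\Lambda^2[x,y]$, valid for $|x|,|y|\leq\Lambda$.
\end{proof}

\subsection{Counting preimages}

\begin{lemma}\label{lem:count}
Let $t_0\in\C_p$, and let $S_n=\varphi^{-n}(t_0)$, regarded as a set.
\begin{itemize}
\item[(i)] For every small ball $B$ we have $\#(S_n\cap B)=O(d^{n/2})$.
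\item[(ii)] The number of $\xi\in S_n$ such that $D(\xi,p^{-3})$ contains a second point of $S_n$ is $o(d^n)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $x\neq y$ and $\varphi(x)=\varphi(y)$, then $x\neq 0$ and $y=\zeta x$ for a root of unity $\zeta\neq 1$. Since $|1-\zeta|\geq\varpi$, we get
\begin{equation}\label{eq:merge}
\min\bigl([x,0],[x,\infty]\bigr)\leq\varpi^{-1}[x,y].
\end{equation}

(i) We may assume that $(c,t_0)\neq(0,0)$. By Lemma~\ref{lem:contract}, the set $T_s=\varphi^s(S_n\cap B)$ has diameter at most $\varepsilon_s$, where $\varepsilon_s\to 0$ independently of $n$. Call $s<n$ \emph{exceptional} if $\varphi$ is not injective on $T_s$. In that case \eqref{eq:merge} shows that $T_s$ lies within $\varpi^{-1}\varepsilon_s$ of $0$ or of $\infty$. All iterated preimages of $t_0$ have absolute value at most $\max(1,|t_0|)$, so the second alternative fails for large $s$. If $c=0$ they have absolute value at least $\min(1,|t_0|)$, so the first fails as well. If $c\neq 0$, then $\varphi(0)\neq 0$, so for large $s$ the indices $s$ and $s+1$ are not both exceptional. There are therefore at most $n/2+O(1)$ exceptional indices. At each of them the cardinality of $T_s$ drops by a factor at most $d$, and $\#T_n\leq 1$.

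(ii) Let $\xi\neq\xi'$ be points of $S_n$ with $|\xi-\xi'|\leq p^{-3}$, and let $s<n$ be the largest index with $\varphi^s(\xi)\neq\varphi^s(\xi')$. Put $m=n-s$. By Lemma~\ref{lem:contract}(i) and \eqref{eq:merge}, the point $x=\varphi^s(\xi)$ belongs to $S_m\smallsetminus\{0\}$ and lies within $p^{-s-2}$ of $0$ or $\infty$. Fix $M$. For $n$ large there is no such $x$ with $m\leq M$, because $S_1,\dots,S_M$ are finite. For each $m>M$ there are $O(d^{m/2})$ such $x$ by (i), and each arises from at most $d^{n-m}$ points $\xi$. The total is $O(d^{n-M/2})$, with an implied constant independent of $M$.
\end{proof}

\section{Elliptic logarithms}\label{sec:log}

In this section $E/\C_p(t)$ is a non-isotrivial elliptic curve, semistable at all finite places. We write it as $y^2=x^3+Ax+B$ with $A,B\in\C_p[t]$, minimal at those places. Let $t_1,\dots,t_w\in\C_p$ be the points of bad reduction, and let $m_i\geq 1$ be the order of the discriminant at $t_i$. We have $w\geq 1$, since in characteristic zero a smooth family of elliptic curves over the affine line is isotrivial.

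\subsection{Sections over a disc}

Let $D$ be a closed disc over an algebraically closed complete extension of $\C_p$, with radius in the value group. We consider two kinds of families over $D$.
\begin{itemize}
\item[(a)] A Weierstrass equation whose coefficients are analytic, bounded by $1$, and congruent to constants modulo the maximal ideal, such that the reduction $\overline{E}$ is smooth.
\item[(b)] The Tate curve \cite{Tat95} with parameter a nonzero analytic function $q$ satisfying $|q|<1$ on $D$.
\end{itemize}

\begin{lemma}\label{lem:disc}
Let $Q$ be a meromorphic section of such a family. In case {\rm (a)} the reduction of $Q$ is constant on $D$. In case {\rm (b)} we have $Q=z\bmod q^{\Z}$, where $z$ is a meromorphic function on $D$ whose zeros and poles are zeros of $q$.
\end{lemma}

\begin{proof}
(a) Let $\kappa$ be the residue field of the base. The residue field at any point of $D$ is $\kappa$ or a rational function field over $\kappa$, and every map $\PP^1\to\overline{E}$ is constant. So reduction of $Q$ defines a map $D\to\overline{E}(\kappa)$. Its fibres are given by strict inequalities in the coordinates of $Q$, hence are open. Since $D$ is connected, the map is constant.

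(b) Let $D^*$ be the complement of the zeros of $q$. Over $D^*$ the uniformization by $\mathbb{G}_m$ is a topological covering, and $D^*$ is simply connected. So $Q$ lifts to an invertible analytic function $z$ on $D^*$. On a small punctured disc, the Laurent series of an invertible function has the same dominant term at all radii. Hence $z$ is meromorphic at the punctures.
\end{proof}

If $|j|>1$ on a disc, then $E$ is the quadratic twist of a Tate curve by an explicit expression $\gamma$ in the invariants $c_4,c_6$ of the two curves. The twist is trivial if $\gamma$ has small enough relative variation on the disc, since it is then a square. If instead $|j(t_0)|\leq 1$, a constant change of variables that gives $E_{t_0}$ good reduction puts $E$ in the form (a) near $t_0$. We can therefore fix $\rho'<\rho$ and $\Lambda>1$ in $p^{\Q}$ with the following properties.
\begin{itemize}
\item The discs $D(t_i,\rho)$ are disjoint and contained in $D^-(0,\Lambda)$. Over $D(t_i,\rho)$ the curve $E$ is of type (b), with $q$ equal to $(t-t_i)^{m_i}$ times a unit.
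\item After the substitution $t=v^{-12}$, which makes $E$ semistable at $v=0$, the curve is of type (a) or (b) over $|v|^{12}\leq\Lambda^{-1}$. In case (b), $q$ has no zero other than possibly $v=0$.
\end{itemize}
Put
\[
\cA^+=\PP^1\smallsetminus\bigcup_i D^-(t_i,\rho'),\qquad \cA=\cA^+\cap D(0,\Lambda).
\]
The polynomials $A,B$ are bounded on $\cA$, and the discriminant is bounded away from $0$. Hence the changes of variables above are uniformly bounded on $\cA$, and $c_4,c_6$ are bounded away from $0$ where $|j|>1$. So there is a $\delta>0$ such that
\begin{equation}\label{eq:delta}
\textrm{over $D(t_0,\delta)$, the curve $E$ is of type (a), or of type (b) with $q$ invertible,}
\end{equation}
for every point $t_0$ of $\cA$ with values in an algebraically closed complete extension of $\C_p$.

\subsection{Points of trace zero}

A point $P$ of an elliptic curve over a complete extension of $\C_p$ is \emph{topologically torsion} if $m!\,P\to 0$ as $m\to\infty$. The logarithm of the formal group attached to an invariant differential $\omega$ extends uniquely to a homomorphism $\log_\omega$ on the group of such points. The quantity $(\log_\omega P)^{12}\Delta(\omega)$ is independent of $\omega$.

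Now let $Q\in E(\C_p(u))$, where $t=\Phi_n(u)$. Suppose that $Q$ is topologically torsion at a point of the analytic $u$-line over which the fibre is smooth. Then some multiple $MQ$ satisfies $|x(MQ)|>\max(|A|^{1/2},|B|^{1/3})$ at that point, and hence on a neighbourhood of it. There the formal logarithm of $MQ$ converges locally uniformly. Thus the locus where $Q$ is topologically torsion is open, and
\[
F_Q=(\log_\omega Q)^{12}\,\Delta(\omega)
\]
is analytic on it. We say that $Q$ has \emph{trace zero} if $\sum_{\zeta\in\mu_p}Q(\zeta u)=0$.

\begin{prop}\label{prop:F}
For all sufficiently large $n$, every $Q\in E(\C_p(u))$ of trace zero is topologically torsion on $\Phi_n^{-1}(\cA)$, and $F_Q$ extends to an analytic function on the connected affinoid $\Phi_n^{-1}(\cA^+)$. If $Q$ has infinite order, then $F_Q\neq 0$.
\end{prop}

\begin{proof}
Fix $R\in p^\Q$ with $\varpi<R<1$. After extending scalars, any point of $\Phi_n^{-1}(\cA)$ is represented by a classical point $u$. By Lemma~\ref{lem:contract}(iii), for $n$ large the disc $D(u,R)$ contains $\mu_pu$ and maps into $D(\Phi_n(u),\delta)$. The points $Q(\zeta u)$ all lie on the fibre over $\Phi_n(u)$. By \eqref{eq:delta} and Lemma~\ref{lem:disc}, their differences lie in the kernel of reduction; in case (b) this is because a unit on a disc is a constant times a function congruent to $1$. Their sum is zero, so $pQ(u)$ lies in the kernel of reduction. This proves the first assertion.

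It remains to extend $F_Q$ over the disc $X=\{|u|^{N_n}\geq\Lambda\}$ around $\infty$. Let $\widetilde{X}\to X$ be the covering disc with coordinate $u^{-1/12}$. We claim that $t$ has a twelfth root on $\widetilde{X}$ for $n\geq 2$, provided that $\Lambda$ was chosen large enough in terms of $\varphi$. Write $t=\varphi^2(x)$ with $x=\Phi_{n-2}(u)$. Then $t=x^{d^2}\epsilon$, where $\epsilon$ is so close to $1$ on $X$ that it has a twelfth root. Also $x=u^{N_{n-2}}\epsilon'$ with $|\epsilon'-1|<1$ on $X$. Since $p\mid d$, the exponent $d^2/12$ lies in $\Z_p$, so $(\epsilon')^{d^2/12}$ is analytic on $X$. This proves the claim.

Over $\widetilde{X}$, then, $E$ is of type (a) or (b). In case (a) the reduction of $Q$ is a constant point over $\overline{\mathbb{F}}_p$, so a multiple of $Q$ lies in the formal group on all of $\widetilde{X}$. In case (b), $q$ and $z$ have no zero or pole except possibly at the centre. As $Q$ is topologically torsion at the Gauss point of $\widetilde{X}$, there are integers $M\geq 1$ and $b$ with $|z^Mq^{-b}-1|<1$ at that point. So $z^Mq^{-b}$ has order $0$ at the centre, and the same inequality holds on all of $\widetilde{X}$. In both cases $F_Q$ extends analytically to $\widetilde{X}$. The extension is invariant under $\mu_{12}$, because this is so on the boundary circle, and it descends to $X$.

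Finally, $\Phi_n^{-1}(\cA^+)$ is the complement in $\PP^1$ of finitely many open discs, hence is connected. If $F_Q=0$, then a multiple of $Q$ vanishes on a non-empty open set, so $Q$ is torsion.
\end{proof}

\subsection{Behaviour near a bad fibre}

Fix $i$, and let $Q$ be a point of trace zero and infinite order, with $n$ large. On the preimage under $\Phi_n$ of the annulus $\rho'\leq|t-t_i|\leq\rho$, let $g$ be the logarithm of $Q$ with respect to the canonical differential of the Tate curve, and put $h=dg/du$. Then
\begin{equation}\label{eq:F-tate}
F_Q=g^{12}\,q\prod_{j\geq 1}(1-q^j)^{24},\qquad \sum_{\zeta\in\mu_p}g(\zeta u)=0.
\end{equation}

\begin{defi}
Let $U\subset\mathbb{A}^1$ be a finite disjoint union of closed discs, and let $S\subset U$ be a finite $\mu_p$-stable set. A meromorphic function on $U$ is \emph{$S$-admissible} if it does not vanish identically on any of the discs, its poles are simple and lie in $S$, its residues are rational numbers, and these residues add up to zero on each $\mu_p$-orbit.
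\end{defi}

\begin{prop}\label{prop:local}
With this notation, the following hold for $n$ large.
\begin{itemize}
\item[(i)] The function $h$ extends to a $\Phi_n^{-1}(t_i)$-admissible function on $\Phi_n^{-1}(D(t_i,\rho))$.
\item[(ii)] For $r\in\{\rho',\rho\}$ we have $\log|\Nm g|_{t_i,r}=\log|\Nm h|_{t_i,r}+o(N_n)$, uniformly in $Q$. Here the norms are taken along $\Phi_n$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $\theta>1$ with $\varpi\theta^p<1$, and $R\in p^\Q$ with $\theta^{-1}<R<1$. By Lemma~\ref{lem:contract}(iii), for $n$ large every $u$ above the annulus satisfies
\begin{equation}\label{eq:R}
|u|\leq\theta R,\qquad \mu_pu\subset D(u,R),\qquad \Phi_n\bigl(D(u,R)\bigr)\subset D^-\bigl(\Phi_n(u),\rho'\bigr).
\end{equation}

(i) Let $D$ be a component of $\Phi_n^{-1}(D(t_i,\rho))$, and write $Q=z\bmod q^\Z$ on $D$ as in Lemma~\ref{lem:disc}. The part $D^\circ$ of $D$ above the annulus is a closed disc with finitely many open discs removed, so it is connected. Locally on $D^\circ$ there are integers $M\geq 1$ and $b$ such that $|z^Mq^{-b}-1|<1$ and $g=M^{-1}\log(z^Mq^{-b})$. The rational number $\beta=b/M=\log|z|/\log|q|$ is locally constant, hence constant. Therefore
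\[
h=\frac{1}{z}\frac{dz}{du}-\frac{\beta}{q}\frac{dq}{du}.
\]
The right-hand side is meromorphic on $D$, with simple poles above $t_i$ and rational residues. Differentiating the second identity in \eqref{eq:F-tate} gives $\sum_\zeta\zeta h(\zeta u)=0$, so the residues add up to zero on each orbit. If $h$ vanished on $D$, then $g$ would be constant on a disc $D(u,R)$ as in \eqref{eq:R}. The constant would be $0$ by \eqref{eq:F-tate}, contrary to Proposition~\ref{prop:F}.

(ii) Choose $t_0\in\C_p$ with $|t_0-t_i|=r$ such that $\Nm g$ and $\Nm h$ have no zero in $D^-(t_0,r)$. Their absolute values at $t_0$ are then $|\Nm g|_{t_i,r}$ and $|\Nm h|_{t_i,r}$. Let $u\in\Phi_n^{-1}(t_0)$. Neither $g$ nor $h$ has a zero on $D(u,R)$, so the Taylor coefficients $b_j$ of $g$ at $u$ satisfy
\[
|b_j|\leq|g(u)|R^{-j},\qquad |jb_j|\leq|h(u)|R^{1-j}.
\]
In particular $|h(u)|\leq\theta|g(u)|$. Put $s_j=\sum_{\zeta\in\mu_p}(\zeta-1)^j$. For $j\geq 1$ this is an integer with $|s_j|\leq\varpi^j$, so it is divisible by $p$. By \eqref{eq:F-tate},
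\[
g(u)=-\sum_{j\geq 1}\frac{s_j}{p}\,b_ju^j.
\]
A term with $j\geq p$ has absolute value at most $\varpi^{j-p+1}\theta^j|g(u)|\leq\varpi\theta^p|g(u)|$, which is less than $|g(u)|$. A term with $j<p$ has absolute value at most $\theta^p|h(u)|$. Hence $|g(u)|\leq\theta^p|h(u)|$. Multiplying over the $N_n$ preimages of $t_0$, counted with multiplicity, we find that the two logarithms in (ii) differ by at most $pN_n\log\theta$. As $\theta$ may be taken arbitrarily close to $1$, this proves (ii).
\end{proof}

\section{Interlude: Roots of unity}\label{sec:interlude}

When $c=0$, the roots of $\psi(x)=1$ are roots of unity, and those congruent to $1$ form a group $\mu_{p^s}$. If $\sum_\zeta a_\zeta=0$, then
\[
\sum_{\zeta\in\mu_{p^s}}\frac{a_\zeta}{x-\zeta}=\frac{\sum_\zeta a_\zeta\zeta}{(x-1)^2}+\cdots\qquad\textrm{near $x=\infty$.}
\]
So a lower bound for the moment $\sum_\zeta a_\zeta\zeta$ limits how fast this function can decay away from its poles. The next lemma gives such a bound, independent of $s$.

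\begin{lemma}\label{lem:cyclo}
Let $s\geq 1$, and let $a_\zeta\in\Z_p$, for $\zeta\in\mu_{p^s}$, be not all divisible by $p$. Suppose that they add up to zero on each coset of $\mu_p$. Then $|\sum_\zeta a_\zeta\zeta|>p^{-2}$.
\end{lemma}

\begin{proof}
Regard $a=\sum_\zeta a_\zeta[\zeta]$ as an element of the group ring $\Z_p[\mu_{p^s}]$, and let $\tau=[\zeta_p]$ for a generator $\zeta_p$ of $\mu_p$. The hypothesis on cosets says that $a=(1-\tau)b$ for some $b$ in the group ring. The homomorphism $\chi:[\zeta]\mapsto\zeta$ maps the group ring onto the ring of integers of $\Q_p(\mu_{p^s})$, with kernel generated by $1+\tau+\dots+\tau^{p-1}$. This kernel is killed by $1-\tau$. So if $p$ divided $\chi(b)$, it would divide $a$. Hence $|\chi(a)|=|1-\zeta_p|\,|\chi(b)|>\varpi p^{-1}\geq p^{-2}$.
\end{proof}

For general $c$, no group permutes the roots in this way, and we proceed in three stages.
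\begin{itemize}
\item We transport Lemma~\ref{lem:cyclo} from $\xi=\infty$ to the roots of $\psi(x)=\xi$, for all $\xi$ outside finitely many small balls.
\item We apply Jensen's formula over an annulus whose modulus grows with $k$. Since the bound on the moment does not depend on $k$, an admissible function must have almost as many zeros as poles near these roots.
\item We use Lemma~\ref{lem:count} to see that almost all roots of $\Phi_n(x)=t_i$ are accounted for in this way.
\end{itemize}

\section{Functions with rational residues}\label{sec:res}

\subsection{A lower bound for the first moment}

We begin with a fact about covers of a disc.

\begin{lemma}\label{lem:cover}
Let $Z\to X$ be a connected finite \'etale Galois cover of the closed unit disc over $\C_p$, whose group $H$ is a $p$-group. Then exactly one point of $Z$ lies over the Gauss point of $X$. Every analytic function on $Z$ attains its maximal absolute value there.
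\end{lemma}

\begin{proof}
The fibre over the Gauss point is the Shilov boundary of $Z$, so it is enough to prove the first assertion. The group $H$ acts transitively on this fibre. If a stabilizer is a proper subgroup, then it lies in a normal subgroup of index $p$. This gives a connected cover $y^p=f$, with $f$ a unit of $\C_p\langle T\rangle$, such that $f$ has a $p$-th root $y$ in the completion $\cH$ of $\C_p(T)$ for the Gauss norm. Write
\[
\bigl(f(T+U)/f(T)\bigr)^{1/p}=\sum_{j\geq 0}f_j(T)\,U^j,\qquad f_j\in\C_p\langle T\rangle.
\]
In $\cH$ we have $f_j=y^{-1}\frac{1}{j!}\frac{d^jy}{dT^j}$, and the operators $\frac{1}{j!}\frac{d^j}{dT^j}$ have norm at most $1$ on $\cH$. So every $f_j$ has Gauss norm at most $1$. It follows that $f$ has a $p$-th root on each open residue disc of $X$. Every point of $X$ therefore has $p$ preimages, and the cover is a topological covering. As $X$ is contractible, this contradicts connectedness.
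\end{proof}

\begin{prop}\label{prop:moment}
There is a finite union $\cB$ of small balls with the following property. Let $\xi\in\PP^1(\C_p)\smallsetminus\cB$. Then $|\xi|\leq p$, and $\psi(x)=\xi$ has $N$ distinct roots. Let $(a_u)$ be integers indexed by these roots, not all divisible by $p$, which add up to zero on each $\mu_p$-orbit. If $|u-u'|\leq p^{-3/N}$ whenever $a_u$ and $a_{u'}$ are both nonzero, then
\[
\Bigl|\sum_u a_uu\Bigr|>p^{-3}.
\]
\end{prop}

\begin{proof}
Let $Y\to\PP^1$ be the smooth projective curve whose function field is the splitting field of $\psi(x)-t$ over $\C_p(t)$, regarded as an analytic space. The roots $u_1,\dots,u_N$ are functions on $Y$, and multiplication by $\mu_p$ permutes them. Let $C\subset\Z_p^N$ be the compact set of vectors that are not divisible by $p$ and add up to zero on each orbit. Let $W\subset Y\times C$ be the set of pairs $(y,a)$ such that, at $y$,
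\[
|t|\leq p,\qquad |u_i-u_j|\leq p^{-3/N}\ \textrm{ whenever $a_ia_j\neq 0$},\qquad \Bigl|\sum_i a_iu_i\Bigr|\leq p^{-3}.
\]
This set is closed, hence compact. We shall show that its image in $\PP^1$ does not contain the Gauss point $\eta$ of $D(0,1)$. Every neighbourhood of $\eta$ contains the complement of finitely many small balls. So the proposition follows, once we add to $\cB$ the ball $|t|\geq p$ and small balls around the critical values of $\psi$.

Suppose that $(y,a)\in W$ with $y$ above $\eta$, and number the roots so that $a_1\neq 0$. At $y$ all the $u_i$ have absolute value $1$, since they are integral and their product is $\pm(t-\psi(0))$. So the strict inequalities
\begin{equation}\label{eq:strict}
|u_i/u_1-1|<1\ \textrm{ whenever $a_i\neq 0$},\qquad \Bigl|\sum_i a_iu_i/u_1\Bigr|<p^{-2}
\end{equation}
hold on a neighbourhood of $y$. The map $Y\to\PP^1$ is open, so they hold at a point $y'$ above the Gauss point of $D(0,r)$, for some $r>1$ in $p^\Q$.

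Let $X=\{|u_1|^N\geq r\}$, a closed disc around $\infty$ in the $u_1$-line. Let $Z$ be the connected component of its preimage in $Y$ which contains $y'$. Then $y'$ lies over the Gauss point of $X$, and $Z\to X$ is Galois, with group $H$ say. It is also \'etale. Indeed, the finite critical values of $\psi$ have absolute value at most $1$, and over $t=\infty$ both $Y$ and the $u_1$-line have ramification index $N$.

We claim that $H$ is a $p$-group. Each $u_i/u_1$ is analytic on $Z$ and satisfies $|(u_i/u_1)^N-1|<1$ everywhere. As $Z$ is connected, $u_i/u_1$ is congruent to a constant. Hence $\sigma(u_i)/u_i$ is congruent to $1$ for all $\sigma\in H$. Consider the successive images
\[
v_0=u_i,\quad v_1=v_0^e+c,\quad v_2=\varphi(v_1),\quad\dots,\quad v_k=t.
\]
Each $v_j$ is a power of $u_i$ times a function congruent to $1$, so $\sigma(v_j)/v_j$ is congruent to $1$ as well. Suppose that $\sigma$ has order prime to $p$. If $\sigma$ fixes $v_{j+1}$, then $\sigma(v_j)/v_j$ is a root of unity of order prime to $p$, and so it equals $1$. By descending induction $\sigma$ fixes each $u_i$, so $\sigma=1$. This proves the claim.

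By Lemma~\ref{lem:cover}, the inequalities \eqref{eq:strict} hold at every point of $Z$, and in particular at a point above $\infty$. There the functions $u_i/u_1$ take as values the $N$ distinct $N$-th roots of unity, compatibly with the action of $\mu_p$. By the first inequality, the values with $a_i\neq 0$ have $p$-power order. The second inequality now contradicts Lemma~\ref{lem:cyclo}.
\end{proof}

\subsection{Counting zeros}

\begin{prop}\label{prop:cluster}
Let $\xi\notin\cB$, and let $D$ be a component of $\psi^{-1}(D(\xi,p^{-3}))$, on which $\psi$ has degree $m$. Then $S=D\cap\psi^{-1}(\xi)$ is $\mu_p$-stable, and every $S$-admissible function $h$ on $D$ satisfies
\[
\nu(h,D)\geq-\frac{m}{24}.
\]
\end{prop}

\begin{proof}
Let $u\in S$, and suppose that $|x-u|\leq\varpi\max(1,|u|)$. Then $[x,u]\leq\varpi$ and $|\psi(x)|\leq p$. Applying Lemma~\ref{lem:contract}(i) $k$ times, we obtain
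\begin{equation}\label{eq:near}
|\psi(x)-\xi|\leq p^2[\psi(x),\xi]<p^{2-k}.
\end{equation}
So the disc formed by these $x$ lies in $D$. It contains $\mu_pu$, which proves the first assertion.

Write $h=h_0+h_1$, where $h_0=\sum_{u\in S}a_u/(x-u)$ and $h_1$ is analytic on $D$. If $h_0=0$, then $\nu(h,D)\geq 0$. Otherwise we scale $h$ so that the $a_u$ are integers, not all divisible by $p$. Let $D=D(b,R)$. Since $\psi$ is monic, $R^N\leq p^{-3}$, so Proposition~\ref{prop:moment} applies to $(a_u)$. As $\sum_ua_u=0$, the coefficient of $(x-b)^{-2}$ in the expansion of $h_0$ outside $D$ is $\sum_ua_uu$. Hence
\[
|h_0|_{b,R}\geq R^{-2}\Bigl|\sum_ua_uu\Bigr|\geq p^{-3}.
\]
On the other hand, let $x\in D$ satisfy $|\psi(x)-\xi|=p^{2-k}$. By \eqref{eq:near}, $|x-u|>\varpi\geq p^{-1}$ for all $u\in S$, so $|h_0(x)|\leq p$.

Let $H$ be the norm of $h_0$ along $D\to D(\xi,p^{-3})$. We have shown that
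\[
|H|_{\xi,p^{-3}}\geq p^{-3m},\qquad |H|_{\xi,p^{2-k}}\leq p^{m}.
\]
The only possible pole of $H$ is $\xi$, so $\nu(H,D(\xi,s))$ is non-decreasing in $s$. Jensen's formula \eqref{eq:jensen} gives
\[
\nu(h_0,D)=\nu\bigl(H,D(\xi,p^{-3})\bigr)\geq-\frac{4m}{k-5}=-\frac{m}{24}.
\]

It remains to pass from $h_0$ to $h$. The number of zeros of an analytic function on $D$ is the largest index of a dominant term in its Taylor series at $b$. Apply this to $Ph=Ph_0+Ph_1$, where $P=\prod_{u\in S}(x-u)$ has degree $m$. If $|h_1|_{b,R}<|h_0|_{b,R}$, then $\nu(h,D)=\nu(h_0,D)$. If not, then $Ph_1$ has a dominant term of index at least $m$, and this term is at least as large as every term of the polynomial $Ph_0$, whose degree is less than $m$. In that case $\nu(h,D)\geq 0$.
\end{proof}

\begin{thm}\label{thm:excess}
Fix $t_0\in\C_p$ and $0<\rho'<\rho$. Let $h$ be a $\Phi_n^{-1}(t_0)$-admissible function on $\Phi_n^{-1}(D(t_0,\rho))$. Then, as $n\to\infty$,
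\[
\nu\bigl(h,\Phi_n^{-1}(D(t_0,r))\bigr)\geq-\Bigl(\frac{1}{24}+o(1)\Bigr)N_n,
\]
uniformly in $h$ and in $r\in[\rho',\rho]$.
\end{thm}

\begin{proof}
Call $\xi\in\varphi^{-n}(t_0)$ \emph{good} if $\xi\notin\cB$ and $D(\xi,p^{-3})$ contains no other point of $\varphi^{-n}(t_0)$. By Lemma~\ref{lem:count}, all but $o(d^n)$ of these points are good. The discs $D(\xi,p^{-3})$ with $\xi$ good are disjoint. For $n$ large, Lemma~\ref{lem:contract}(ii) shows that $\varphi^n$ maps them into $D(t_0,\rho')$.

On $\psi^{-1}(D(\xi,p^{-3}))$, with $\xi$ good, the poles of $h$ lie above $\xi$. So by Proposition~\ref{prop:cluster} this set contributes at least $-N/24$ to $\nu$. There are at most $d^n$ good points, and together they contribute at least $-N_n/24$. The remaining poles of $h$ are simple and lie above points $\xi$ that are not good, so their number is $N\cdot o(d^n)=o(N_n)$.
\end{proof}

\section{Finite generation}\label{sec:main}

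We now combine the results of Sects.~\ref{sec:log} and \ref{sec:res}.

\subsection{The main estimate}

\begin{thm}\label{thm:trace}
Let $\Phi_n$ be as in Sect.~\ref{sec:dyn} and $E/\C_p(t)$ as in Sect.~\ref{sec:log}. For $n$ sufficiently large, every point of trace zero in $E(\C_p(u))$, where $t=\Phi_n(u)$, is torsion.
\end{thm}

\begin{proof}
Suppose that $Q$ has trace zero and infinite order, with $n$ large. By Proposition~\ref{prop:F}, the norm $G=\Nm F_Q$ along $\Phi_n$ is a nonzero analytic function on $\cA^+$. Put
\[
I_i=\log|G|_{t_i,\rho}-\log|G|_{t_i,\rho'},\qquad L=\log(\rho/\rho').
\]
On the connected affinoid $\cA^+\subset\PP^1$ we can write $G=G_0G_1$, where $G_0$ is a rational function with no pole in $\cA^+$ and $|G_1-1|<1$ (see \cite[\S 2.2]{FvdP04}). For $\rho'\leq r\leq\rho$, the discs $D(t_i,r)$ contain all the poles of $G_0$, so $\sum_i\nu(G_0,D(t_i,r))\leq 0$. By \eqref{eq:jensen},
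\begin{equation}\label{eq:upper}
\sum_{i=1}^wI_i\leq 0.
\end{equation}

Now fix $i$, and let $g$ and $h$ be as in Proposition~\ref{prop:local}. By part (i) of that proposition, Theorem~\ref{thm:excess} applies to $h$. Jensen's formula for $\Nm h$ gives
\[
\log|\Nm h|_{t_i,\rho}-\log|\Nm h|_{t_i,\rho'}\geq-\Bigl(\frac{1}{24}+o(1)\Bigr)N_nL.
\]
By part (ii), the same inequality holds with $g$ in place of $h$. Since $q$ is $(t-t_i)^{m_i}$ times a unit, \eqref{eq:F-tate} yields
\[
I_i\geq\Bigl(m_i-\frac{12}{24}-o(1)\Bigr)N_nL,
\]
where the error term does not depend on $Q$. For $n$ large every $I_i$ is positive. As $w\geq 1$, this contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

We return to the notation of the Introduction.
\medskip

\noindent\emph{Step 1}. We show that the ranks stabilize. Suppose that $\rank E(K_m)>\rank E(K_{m-1})$ for some $m\geq k$. The extension $K_m/K_{m-1}$ is cyclic of degree $d$; let $\sigma$ be a generator of its Galois group. There are a divisor $e>1$ of $d$ and a point $Q\in E(K_m)$ of infinite order which is killed by the $e$-th cyclotomic polynomial in $\sigma$. Then $Q$ is fixed by $\sigma^e$, so it is defined over $\C(u)$, where $u=u_m^{d/e}$. We have
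\[
t=\varphi^{m-1}(u^e+c)=\Phi_{m-k}(u).
\]
Choose a prime $p\mid e$. The $e$-th cyclotomic polynomial divides $\sum_{j=0}^{p-1}T^{je/p}$, so $\sum_{\zeta\in\mu_p}Q(\zeta u)=0$. Now transport everything to $\C_p$ by the isomorphism $\iota_p$ in \eqref{int}. By \eqref{ss}, Theorem~\ref{thm:trace} applies, and it bounds $m$. There are only finitely many pairs $(e,p)$. Hence
\[
E(K_\infty)\otimes\Q=E(K_{n_0})\otimes\Q\qquad\textrm{for some $n_0$.}
\]

\noindent\emph{Step 2}. The torsion subgroup of $E(K_\infty)$ is finite. Indeed, since $E$ is not isotrivial, a point of exact order $m$ over $K_n$ gives a non-constant map $\PP^1\to X_1(m)$. So $X_1(m)$ has genus zero, and $m\leq 12$.
\medskip

\noindent\emph{Step 3}. We use the following theorem of Hindry and Silverman \cite{HS88}: there is an absolute constant $\kappa_0>0$ such that, for every non-isotrivial elliptic curve over $\C(u)$, the canonical height of a point of infinite order is at least $\kappa_0$ times the degree of the minimal discriminant. For $E$ over $K_n$, that degree is at least $d^n\deg j(E)$.

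Dividing the canonical height over $K_n$ by $d^n$ gives a quadratic form $\hat{h}$ on $E(K_\infty)$. By Step~1 it extends to a positive definite form on the finite-dimensional space $E(K_\infty)\otimes\R$. By the theorem just quoted, $\hat{h}(P)\geq\kappa_0\deg j(E)>0$ for every $P\in E(K_\infty)$ of infinite order. So $E(K_\infty)$ modulo torsion is a discrete subgroup of that space, and is therefore finitely generated. Together with Step~2, this proves Theorem~\ref{thm:A}.\qed

\end{document}
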